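# Partial Deconfinement at Strong Coupling with Many Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an $M\times M$ submatrix deconfines in the massless Yang-Mills matrix model when the number $d$ of matrices is large. We work in the continuum and determine the propagator of each matrix entry as a function of the Polyakov line, up to an error $O(d^{-3/2})$ that is uniform at large $N$. To this accuracy all thermal quanta lie in the $M\times M$ block. The other entries carry no quanta, but the interaction shifts their frequency, and we obtain the resulting $M$-dependence in closed form. Extrapolated to $d=9$, the formulas reproduce the published lattice variances of the confined and deconfined sectors, whose $M$-dependence had been left unexplained.

## 1 Introduction

Partial deconfinement [1–4] is the proposal that, between the confined and deconfined phases of a large-$N$ gauge theory, the thermal excitations occupy only an $M\times M$ block of the color degrees of freedom. In free theories it can be established by constructing the dominant states [4] or the dominant Young diagrams [5,6]. Interactions couple the block to its complement. It is then not obvious that the separation survives, or in what sense the complement is confined.

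The direct evidence at strong coupling is numerical [7,8]. Watanabe et al. [7] simulated the Yang-Mills matrix model,

$$
S=N\int_0^{1/T}dt\,{\rm Tr}\Big\{\tfrac12(D_tX_I)^2-\tfrac14[X_I,X_J]^2\Big\},\qquad I,J=1,\dots,d,
\tag{1.1}
$$

with $d=9$ traceless hermitian matrices. They identified the block through the enlarged variance of its entries. They also saw that the variances of both sectors drift with $M$, which should not happen if the complement stays in its ground state. They left open whether the drift is a lattice artifact.

In this paper we derive the block structure of (1.1) for all sufficiently large $d$. We add no mass term for the traceless matrices and assume no saddle point. With $m=M/N$, the results are as follows.

- At the transition the $M\times M$ block holds $M^2/4$ quanta and the other blocks hold none, up to $O(N^2d^{-1/2})$.
- The drift is a property of the continuum theory. The variances of the deconfined block, the off-diagonal blocks and the remaining diagonal block exceed the confined value in the proportion
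$$
\Big(\tfrac14-\tfrac m{10}+\tfrac{m^2}{60}\Big):\Big(-\tfrac m{20}+\tfrac{m^2}{60}\Big):\tfrac{m^2}{60}.
$$
- The correlation between the scalars and the Polyakov line phases is a cosine, with an amplitude $6/5$ times that of the $M$-independent ansatz of Ref. [7].

The closest analytic work is the $1/d$ expansion of Mandal, Mahato and Morita [9]; see also Refs. [10–12]. They expanded formally around a massive saddle and obtained the effective action of the Polyakov line, the energy and $\langle{\rm Tr}X_I^2\rangle$. The scale $d^{1/3}$, the resummation of bubble diagrams and the color-summed quantities that appear below are due to them. What is new here is the resolution in color space, together with a nonperturbative bound on the error. The proof does not reach $d=9$, so the comparison with the lattice is an extrapolation.

Sec. 2 reviews the definitions and the lattice results. Sec. 3 treats the Gaussian matrix model, which shows what to look for. Sec. 4 contains the analysis of the Yang-Mills matrix model, and Sec. 5 concludes. Two estimates needed in Sec. 4 are proved in the appendices.

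## 2 Review of partial deconfinement

### 2.1 The Polyakov line and the observables

Let $\Delta=d^{1/3}$. We rescale $t\to t/\Delta$ and $X_I\to X_I/\sqrt\Delta$, and move the gauge field into the boundary condition:

$$
S=N\int_0^\beta dt\,{\rm Tr}\Big\{\tfrac12\dot X_I^2-\tfrac1{4d}[X_I,X_J]^2\Big\},\qquad X_I(t+\beta)=UX_I(t)U^\dagger .
\tag{2.1}
$$

Here $\beta=\Delta/T$, and $U={\rm diag}(e^{i\theta_1},\dots,e^{i\theta_N})$ is the Polyakov line. We write

$$
x=e^{-\beta},\qquad \theta_{ij}=\theta_i-\theta_j,\qquad {\rm tr}=\tfrac1N{\rm Tr},\qquad u_n={\rm tr}\,U^n,\qquad P=u_1 .
$$

The path integral at fixed $U$ is $Z(U)={\rm Tr}(\hat Ue^{-\beta\hat H})$. It is finite because zero-point motion lifts the flat directions linearly [13,14]. It therefore defines a Feynman–Kac probability measure, whose expectation we denote by $\langle\cdot\rangle$. The gauged partition function is $\int dU\,Z(U)$.

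Our basic observable is

$$
G_{ij}(\tau)=N\langle X_{1,ij}(\tau)X_{1,ji}(0)\rangle .
\tag{2.2}
$$

The value $G_{ij}(0)$ is the variance of a matrix entry, and $G_{ij}''(0^+)$ is the variance of its momentum. By the equation of motion the latter is also an equal-time observable:

$$
G''_{ij}(0^+)=\frac Nd\sum_J\big\langle[X_J,[X_J,X_1]]_{ij}\,X_{1,ji}\big\rangle .
\tag{2.3}
$$

The number of quanta of unit frequency (frequency $\Delta$ in the original units) in the entry $(i,j)$ is

$$
n_{ij}=\tfrac12{\rm Re}\big[G_{ij}(0)+G''_{ij}(0^+)\big]-(\text{its value in the confined phase}).
\tag{2.4}
$$

The size of the deconfined sector is read off from the distribution $\rho(\theta)$ of the phases, through $\min\rho=(1-m)/2\pi$ [3,15]. The distribution relevant for us is

$$
\rho(\theta)=\frac{1+m\cos\theta}{2\pi}=(1-m)\,\frac1{2\pi}+m\,\frac{1+\cos\theta}{2\pi},
\tag{2.5}
$$

for which $P=m/2$. We always use the center symmetry to make $P\ge0$.

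### 2.2 Results from the lattice

Let $P_M$ and $P_{N-M}$ be the averages of $e^{i\theta_j}$ over $j\le M$ and $j>M$. Ref. [7] used two constrained ensembles, which we take with hard walls:

$$
\text{(I)}\quad\big||P|-\tfrac m2\big|<\epsilon,\qquad\qquad
\text{(II)}\quad\big||P_M|-\tfrac12\big|<\epsilon,\quad|P_{N-M}|<\epsilon .
\tag{2.6}
$$

Ensemble II is meant to place the deconfined sector in the upper-left corner. In the original units, the $d=9$ data [7,16] for the extent of space are described by

$$
N\sum_I\langle{\rm Tr}X_I^2\rangle=N^2r_0+M^2(r_1-r_0),\qquad r_0=2.2017,\quad r_1-r_0=0.0895 .
\tag{2.7}
$$

If the properties of the two sectors did not depend on $M$, their variances would be $r_0/d$ and $r_1/d$.

## 3 Partial deconfinement: the Gaussian matrix model

Replace the commutator term in (2.1) by $\frac12X_I^2$. With $g(t)=\frac12e^{-|t|}$, the propagator is a sum over windings [17,18]:

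$$
G^0_{ij}(\tau)=\sum_{n\in\mathbb Z}e^{-in\theta_{ij}}g(\tau+n\beta)=g(\tau)+x\cosh(\tau+i\theta_{ij})+O(x^2).
\tag{3.1}
$$

The last form holds for $|\tau|\le1$. The transition is at $dx=1$, so $x$ is small when $d$ is large, and $n_{ij}=x\cos\theta_{ij}+O(x^2)$.

The average of $\cos\theta_{ij}$ over a block is the real part of the product of one Polyakov loop with the conjugate of the other. For $P_M=\frac12$ and $P_{N-M}=0$ it equals $\frac14$ on the $M\times M$ block and zero on the other blocks. The $d$ matrices therefore hold $dx\,M^2/4$ quanta, all inside the block.

The variances follow the same pattern, because the frequencies are fixed. In the Yang-Mills matrix model the frequencies are generated by the matrices themselves, and they respond to the excitation of the block. This response has the same size $1/d$ as the signal. We must therefore control the interacting propagator with an error smaller than $1/d$.

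## 4 Partial deconfinement: the Yang-Mills matrix model

### 4.1 The propagator at fixed Polyakov line

**Main formula.** *There are absolute constants $C$ and $d_0$ with the following property. Let $d\ge d_0$, $dx\le2$ and $N\ge N_0(d,\beta)$. Then for every $U$ and $0<\tau\le1$,*

$$
G_{ij}(\tau)=G_{\rm vac}(\tau)+x\Big[\cosh(\tau+i\theta_{ij})-\frac{\mu_i+\mu_j}{4}(1+\tau)e^{-\tau}\Big]+\varepsilon_{ij}(\tau),
\tag{4.1}
$$

$$
\mu_i=\frac45\,{\rm Re}\big(\bar Pe^{i\theta_i}\big)-\frac2{15}|P|^2,
\qquad
\frac1{N^2}\sum_{i,j}\big|\partial_\tau^n\varepsilon_{ij}(\tau)\big|\le Cd^{-3/2}\quad(n=0,1,2).
\tag{4.2}
$$

*The function $G_{\rm vac}$ does not depend on $U$ or $\beta$. With $*$ denoting convolution on the real line,*

$$
G_{\rm vac}=g+\frac1d\big[(1-2\gamma)\,g*g+g*\Sigma*g\big],
\tag{4.3}
$$

*where*

$$
\Sigma=g\,(2\chi+4g^2),\qquad \chi(t)=\frac{e^{-\sqrt5|t|}}{2\sqrt5},\qquad \gamma=\frac{7\sqrt5}{30}-\frac9{32}.
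$$

We identify $G_{\rm vac}$ with the confined value in (2.4). The rest of this subsection proves the formula. Throughout, $C$ and $c$ are positive absolute constants. Terms that vanish as $N\to\infty$, uniformly in $U$, are absorbed into the errors by the choice of $N_0$.

#### 4.1.1 Integrating out one matrix

It is convenient to restore the trace of $X_I$ as a decoupled oscillator of unit frequency. This changes $G_{ij}$ by $O(1/N)$ and $\log Z(U)$ by a constant. We use the following operators on the space of matrices:

$$
L_AB=AB,\qquad R_AB=BA,\qquad \mathsf pB=({\rm tr}B)\mathbf 1 .
$$

The action is quadratic in each $X_I$ separately. Let $\langle\cdot\rangle'$ be the expectation with $X_2,\dots,X_d$ held fixed. Under it $X_1$ is exactly a centered Gaussian, with covariance $\mathcal G/N$, where

$$
\mathcal G=(-\partial_t^2+W_1)^{-1},\qquad W_I(t)=\frac1d\sum_{J\ne I}({\rm ad}X_J(t))^2+\mathsf p .
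\tag{4.4}
$$

Define

$$
Y_J=X_J^2-\tfrac12,\qquad Y=\frac1d\sum_JY_J,\qquad Y'=Y-\frac{Y_1}d,\qquad \Phi=\frac1d\sum_JL_{X_J}R_{X_J}.
$$

The deviation of the squared frequency from 1 is then

$$
\xi\equiv W_1-1=L_Y+R_Y-2\Phi+\mathsf p-\tfrac1d({\rm ad}X_1)^2 .
\tag{4.5}
$$

Let $\mathsf T$ be the normalized partial trace, defined by $\mathsf T(L_AR_B)=A\,{\rm tr}B$. For any $A$ that does not depend on $X_1$,

$$
\langle X_1(t)AX_1(s)\rangle'=\mathsf T\big(R_A\,\mathcal G(t,s)\big).
\tag{4.6}
$$

For a random matrix or operator $A$, let $\|A\|_p^p$ be the expectation of the normalized trace of $|A|^p$. We write $O_p(\eta)$ for a term with $\|\cdot\|_p\le C\eta$. These norms obey Hölder's inequality. They are not increased by $\mathsf T$ or by taking the diagonal part. For an array indexed by $i$ or $(i,j)$, the symbol $O(\eta)$ means that its mean absolute value is at most $C\eta$.

We need two estimates. The first is proved in Appendix A. There are absolute constants $a_0,b_0>0$ such that, outside an event of probability exponentially small in $N$,

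$$
W_I(t)\ge a_0,\qquad\|X_I(t)\|_{\rm op}^2\le b_0\qquad\text{for all }I,t .
\tag{4.7}
$$

The tail bound (A.1) shows that this event contributes an exponentially small amount to any polynomial observable. When $X_2,\dots,X_d$ violate (4.7) for $W_1$ or for their own norms, we set $W_1=1$ in the definition of $\mathcal G$. We may then use (4.7) freely.

If $a\le W(t)\le b$ for all $t$, the Green function of $-\partial_t^2+W$ satisfies

$$
\|\mathcal G(t,s)\|_{\rm op}\le\sum_ng_a(t-s+n\beta),\qquad g_a(t)=\frac{e^{-\sqrt a|t|}}{2\sqrt a}.
\tag{4.8}
$$

To see this, expand in $b-W$ around the constant $b$. Each term is dominated by the corresponding term for $W=a$ and $U=1$.

The second estimate is proved in Appendix B:

$$
\xi,\ Y,\ \Phi=O_4(d^{-1/2}).
\tag{4.9}
$$

Let $\mathcal G_0$ be the diagonal operator with entries $G^0_{ij}$. Applying the resolvent identity twice, and using (4.8) and (4.9), we obtain

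$$
\mathcal G(t,t')=\mathcal G_0(t-t')-\int_{\mathbb R}ds\,g(t-s)\,\xi(s)\,\mathcal G_0(s-t')+O_2(1/d).
\tag{4.10}
$$

To keep track of the windings we use the weight

$$
w(t)=d^{-1/2}+\min\big(1,\,xe^{2|t|}\big).
$$

It satisfies $|G^0_{ij}-g|\le Cw$ and $\int gw\le Cd^{-1/2}$. It also satisfies $w(t+s)\le e^{2|s|}w(t)$, which gives $\chi*w\le Cw$ and $\Sigma*w\le Cw$. Hence (4.10) implies

$$
\mathcal G(t,0)=g(t)+O_2(w(t)),\qquad\mathcal G(t,t)=\tfrac12-(g^2*\xi)(t)+O_2(1/d).
\tag{4.11}
$$

#### 4.1.2 Fluctuations of the frequency

Apply $\mathsf T$ to the second relation in (4.11). Since ${\rm tr}X_J$ is of order $1/N$, the term $\mathsf T\Phi$ is negligible. We find

$$
\langle Y_1(t)\rangle'=-\big(g^2*(Y+{\rm tr}Y)\big)(t)+O_2(1/d).
\tag{4.12}
$$

We will use the following consequence of the covariance being bounded by $C/N$. The entries $X_{J,ii}$ and $(X_J(t)X_K(0))_{ii}$ fluctuate by $O(N^{-1/2})$ around their conditional means, by the Gaussian Poincaré inequality. These means vanish for $X_{J,ii}$ and for $J\ne K$.

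First we show that the diagonal part of $Y$ is much smaller than $Y$. Let $y=\|{\rm diag}\,Y\|_2$. The symmetry among the $d$ matrices gives

$$
y^2=\langle{\rm tr}\,Y_1\,{\rm diag}\,Y\rangle=\tfrac1d\|{\rm diag}\,Y_1\|_2^2+\big\langle{\rm tr}\,\langle Y_1\rangle'\,{\rm diag}\,Y'\big\rangle .
$$

The first term is $O(d^{-2})$, by (4.12) and the remark above. Since $\int g^2=\frac14$ and $\|{\rm tr}Y\|_2\le y$, the second term is at most $(\frac12y+C/d)(y+C/d)$. Therefore

$$
{\rm diag}\,Y=O_2(1/d),\qquad{\rm tr}\,Y=O_2(1/d).
\tag{4.13}
$$

Next consider $\chi_i(t)=d\,\langle Y(t)Y(0)\rangle_{ii}$. The same symmetry gives

$$
\chi_i(t)=\langle Y_1(t)Y_1(0)\rangle_{ii}+d\,\big\langle\langle Y_1(t)\rangle'\,Y'(0)\big\rangle_{ii}.
$$

We evaluate the first term by Wick's theorem under $\langle\cdot\rangle'$. There are three pairings.

- The equal-time pairing gives $\langle Y_1(t)\rangle'\langle Y_1(0)\rangle'$, which is $O(1/d)$.
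- The nested pairing gives $\mathsf T(R_A\mathcal G(t,0))$ with $A=\mathsf T\mathcal G(t,0)$. By (4.11) this is $g(t)^2+O(w(t))$.
- The crossed pairing is $N^{-2}\sum_{a,b,c}\mathcal G_{ia,cb}\,\mathcal G_{ab,ic}$. By the Cauchy–Schwarz inequality it is at most $\|\mathcal G\|_{\rm op}^2/N$ in absolute value.

By (4.9), (4.12) and (4.13), the second term is $-g^2*\chi_i+O(d^{-1/2})$. Thus

$$
\chi_i+g^2*\chi_i=g^2+O(w).
$$

The Fourier transforms of $g^2$ and $\chi$ are $1/(\omega^2+4)$ and $1/(\omega^2+5)$. On bounded functions the inverse of $1+g^2*$ is therefore $1-\chi\,*$, and

$$
\chi_i(t)=\chi(t)+O(w(t)).
\tag{4.14}
$$

We can now compute $\Gamma_{ij}(t)=\langle\xi(t)\xi(0)\rangle_{ij,ij}$, using (4.5) and $(L_AR_B)_{ij,ij}=A_{ii}B_{jj}$.

- The last two terms of (4.5) contribute $O(d^{-3/2})$.
- The products $L_YL_Y$ and $R_YR_Y$ give $(\chi_i(t)+\chi_j(-t))/d$.
- The products of $L_Y$ with $R_Y$ are $O(d^{-2})$, by (4.13).
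- The products of $Y$ with $\Phi$ contain a diagonal entry of some $X_J$, so they vanish at large $N$.
- The product $4\Phi\Phi$ gives $4d^{-2}\sum_{J,K}\langle(X_J(t)X_K(0))_{ii}(X_K(0)X_J(t))_{jj}\rangle$. Only $J=K$ survives at large $N$, and each factor is then $g(t)+O_2(w(t))$.

Altogether,

$$
\Gamma_{ij}(t)=\frac{2\chi(t)+4g(t)^2}{d}+O\big(w(t)/d\big).
\tag{4.15}
$$

At order $1/d$, the fluctuations of the frequency do not depend on the Polyakov line.

#### 4.1.3 The mean frequency

Let $q_i=\langle Y_{ii}\rangle=\frac1N\sum_jG_{ij}(0)-\frac12$. By (4.13) it is $O(1/d)$. The sum in (4.4) has $d-1$ terms, so

$$
\bar\xi_{ij}\equiv\langle\xi\rangle_{ij,ij}=\big(1-\tfrac1d\big)(1+q_i+q_j)-1+O(1/N)=q_i+q_j-\tfrac1d+O(d^{-2}).
\tag{4.16}
$$

The exact Dyson equation is $G_{ij}=G^0_{ij}-g*F_{ij}$, where $F_{ij}(s)=\langle\xi(s)\mathcal G(s,0)\rangle_{ij,ij}$. Inserting (4.10) and then (4.15), we get

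$$
\begin{aligned}
F_{ij}(s)&=\bar\xi_{ij}G^0_{ij}(s)-\int dt\,g(t)\,\Gamma_{ij}(t)\,G^0_{ij}(s-t)+O(d^{-3/2})\\
&=\bar\xi_{ij}\,g(s)-\tfrac1d(\Sigma*g)(s)+O\big(w(s)/d\big).
\end{aligned}
$$

For $|\tau|\le1$, both $w(\tau)$ and $(g*w)(\tau)$ are $O(d^{-1/2})$. Moreover $|g'|=g$ and $g''=g-\delta$. Hence the following holds on $0<\tau\le1$, together with its first two derivatives:

$$
G_{ij}=g+x\cosh(\tau+i\theta_{ij})-\bar\xi_{ij}\,g*g+\tfrac1d\,g*\Sigma*g+O(d^{-3/2}).
\tag{4.17}
$$

Here $(g*g)(\tau)=\frac14(1+|\tau|)e^{-|\tau|}$, and

$$
(g*\Sigma*g)(0)=\frac14\int_0^\infty dt\,(1+t)e^{-2t}\Big(\frac{e^{-\sqrt5t}}{\sqrt5}+e^{-2t}\Big)=\frac{7\sqrt5}{20}-\frac{43}{64}=\frac32\gamma-\frac14 .
$$

Set $\tau=0$ in (4.17), use (4.16), and average over $j$. With $\bar q=\frac1N\sum_iq_i$, this closes the system:

$$
q_i=x\,{\rm Re}\big(\bar Pe^{i\theta_i}\big)-\frac{q_i+\bar q}4+\frac{3\gamma}{2d}+O(d^{-3/2}).
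\tag{4.18}
$$

We average over $i$ to find $\bar q$, and substitute it back:

$$
\bar q=\frac23x|P|^2+\frac\gamma d+O(d^{-3/2}),\qquad q_i=x\mu_i+\frac\gamma d+O(d^{-3/2}).
\tag{4.19}
$$

Inserting (4.19) into (4.16) and (4.17) gives (4.1)–(4.3). This completes the proof.

### 4.2 The constrained ensembles

From now on we fix $0<m<1$ and take $\epsilon=d^{-1/2}$ in (2.6). The constants may now depend on $m$.

#### 4.2.1 Sanity checks

We first compare with Ref. [9]. The value of $\bar q$ in (4.19) agrees with their Eqs. (2.12) and (4.25). The energy in the confined phase is $\frac34dN^2G''_{\rm vac}(0^+)$, by the virial theorem. Using $\int g\Sigma=\frac58-\frac1{\sqrt5}$, we find

$$
\frac34G''_{\rm vac}(0^+)=\frac38+\frac1d\Big(\frac{\sqrt5}2-\frac{81}{64}\Big),
$$

which is their Eq. (4.27).

Next we check that both ensembles describe the phase (2.5). Vary $\theta_i\to\theta_i+s\phi_i$ after removing the twist by $X_{ij}\to e^{i\theta_{ij}t/\beta}X_{ij}$. Only the kinetic term changes, and

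$$
\partial_s\log Z=-d\sum_{i,j}(\phi_i-\phi_j)\,{\rm Im}\,G'_{ij}(0^+).
$$

By (4.1), ${\rm Im}\,G'_{ij}(0^+)=x\sin\theta_{ij}+O(d^{-3/2})$. Integrating from $U=1$ gives

$$
\log Z(U)=\log Z_0+dx\,N^2|P|^2+O(N^2d^{-1/2})
\tag{4.20}
$$

uniformly in $U$, where $Z_0$ does not depend on $U$. This is the leading effective action of Ref. [9], now with a bound on the remainder.

Under the Haar measure, the empirical distribution of the phases obeys a large deviation principle with speed $N^2$ and rate function $\sum_{n\ge1}|u_n|^2/n$ [19]. We may use U($N$) in place of SU($N$), since $Z(U)$ does not depend on the overall phase. In ensemble I, Eq. (4.20) is constant up to $O(N^2\epsilon)$. At $|P|=m/2$ the rate function is minimized by (2.5). Therefore, as $N\to\infty$,

$$
\frac1{N^2}\log\frac{Z_{\rm I}}{Z_0}=(dx-1)\frac{m^2}4+O(\epsilon),\qquad\sum_{n=2}^{n_0}\frac{|u_n|^2}n\le C\epsilon .
\tag{4.21}
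$$

The second statement holds with probability tending to one, for each fixed $n_0$. So $\rho$ tends to (2.5) at large $d$. At $dx=1$ all values of $m$ have the same free energy to this accuracy.

Ensemble II is a subset of ensemble I. Conversely, suppose that the distribution of the phases is close enough to (2.5). Cut the circle into short arcs, and divide the phases in each arc in the proportion $m(1+\cos\theta):(1-m)$. This produces a labeling that satisfies II. Requiring that labeling costs at most a factor $N!=e^{o(N^2)}$. Hence (4.21) holds for ensemble II as well.

#### 4.2.2 Distribution of $X_{I,ij}$

In ensemble II we have $P=\frac m2$, $P_M=\frac12$ and $P_{N-M}=0$, up to $O(\epsilon)$. The average of $\mu_i$ is then $\frac m5-\frac{m^2}{30}$ over $i\le M$, and $-\frac{m^2}{30}$ over $i>M$. Averaging (4.1) over each block gives the following coefficients of $x$, with errors $O(d^{-1/2})$ when $dx$ is of order one.

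| block | $G(0)-G_{\rm vac}(0)$ | $G''(0^+)-G''_{\rm vac}(0^+)$ | $n$ |
|---|---|---|---|
| $M\times M$ | $\frac14-\frac m{10}+\frac{m^2}{60}$ | $\frac14+\frac m{10}-\frac{m^2}{60}$ | $\frac14$ |
| off-diagonal | $-\frac m{20}+\frac{m^2}{60}$ | $\frac m{20}-\frac{m^2}{60}$ | $0$ |
| $(N-M)\times(N-M)$ | $\frac{m^2}{60}$ | $-\frac{m^2}{60}$ | $0$ |

*Table 1. Block averages in the partially deconfined phase, in units of $x$.*

Let us return to the original units. By (4.19), Eq. (2.7) holds with $r_0=dG_{\rm vac}(0)/\Delta$ and $r_1-r_0=dx/(6\Delta)$. Let $\sigma^2_{\rm con}$ be the variance of all entries outside the $M\times M$ block. The first column of Table 1 becomes

$$
\begin{aligned}
d\,\sigma^2_{\rm dec}&=r_0+(r_1-r_0)\,\frac{15-6m+m^2}{10},\\
d\,\sigma^2_{\rm off}&=r_0-(r_1-r_0)\,\frac{m(3-m)}{10},\\
d\,\sigma^2_{\rm con}&=r_0-(r_1-r_0)\,\frac{m^2(5-m)}{10(1+m)} .
\end{aligned}
\tag{4.22}
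$$

All three decrease with $M$. Nevertheless,

$$
d\big[m^2\sigma^2_{\rm dec}+(1-m^2)\sigma^2_{\rm con}\big]=r_0+m^2(r_1-r_0).
$$

This is the cancellation that Ref. [7] observed without an explanation. It occurs because the sum of (4.1) over all $i,j$ depends on $U$ only through $|P|^2$.

The full histograms are determined too. Under $\langle\cdot\rangle'$, the variables $\sqrt{2N}\,{\rm Re}X_{1,ij}$ and $\sqrt{2N}\,{\rm Im}X_{1,ij}$ with $i\ne j$ are centered Gaussians. In the rescaled units their variances are $v=\mathcal G_{ij,ij}\pm{\rm Re}\,\mathcal G_{ij,ji}$ at equal times, and these are bounded away from zero.

By (4.5) and (4.13), the entries $\xi_{ij,ij}$ and $\xi_{ij,ji}$ have root mean square $O(1/d)$. By (4.11), so does $v-\frac12$. Now expand the Gaussian density to second order in $v$, around the mean of $v$ over a block. The linear term averages to zero. The expected histogram of each block is therefore Gaussian up to $O(d^{-2})$, while the blocks differ from each other at order $1/d$. Nearly Gaussian histograms were indeed reported in Ref. [7].

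#### 4.2.3 Correlation between scalars and gauge field

Ref. [7] measured the time average $K_i$ of $\sum_{I,j}|X_{I,ij}|^2$. In the original units its expectation is $d(\frac12+q_i)/\Delta$. By (4.19), in either ensemble,

$$
\langle K_i\rangle=r_0+(r_1-r_0)\Big[\frac{12}5\,m\cos\theta_i-\frac{m^2}5\Big],
\tag{4.23}
$$

with relative error $O(d^{-1/2})$ in the second term. The $M$-independent ansatz of Ref. [7] has $2m\cos\theta_i$ in the bracket.

The factor $6/5$ between the two amplitudes can be read off from (4.18). A uniform change of $q_i$ raises the frequency through both color indices, and is screened by a factor $2/3$. A change with zero mean acts through one index only, and is screened by $4/5$.

#### 4.2.4 Energy and the number of quanta

The shift $\mu_i+\mu_j$ enters $G_{ij}(0)$ and $G''_{ij}(0^+)$ with opposite signs. It therefore cancels in (2.4):

$$
n_{ij}=x\cos\theta_{ij}+O(d^{-3/2}).
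\tag{4.24}
$$

This is the result of the Gaussian model. Summing over the $d$ matrices in ensemble II, we obtain

$$
d\sum_{i,j\le M}n_{ij}=dx\,\frac{M^2}4+O(N^2d^{-1/2}),\qquad d\sum_{(i,j)\in\text{any other block}}n_{ij}=O(N^2d^{-1/2}).
\tag{4.25}
$$

The energy is $\frac34d\sum_{i,j}G''_{ij}(0^+)$. In the original units, its excess over the confined phase is

$$
E-E_0=\Delta\Big[dx\,\frac{M^2}4+O(N^2d^{-1/2})\Big].
\tag{4.26}
$$

This is $\Delta$ times the number of quanta in the $M\times M$ block.

Eqs. (4.21), (4.25) and (4.26) establish partial deconfinement at strong coupling. As in the Gaussian model, the absence of quanta is a statement about block averages, and the value of $M$ is singled out by the minimum of $\rho$.

Table 1 also shows in what sense the complement is confined. Its position and momentum variances move by equal and opposite amounts, as in the ground state of an oscillator whose frequency has been shifted. The complement is thus squeezed by the interaction with the block.

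### 4.3 Comparison with the lattice results

At $d=9$ the leading-order amplitudes are accurate only to about 15%. At $dx=1$ they give $r_1-r_0=0.080$ and $(E-E_0)/M^2=0.52$, against the measured $0.0895$ and $0.46$ [7].

A sharper test is to take $r_0$ and $r_1$ from (2.7). These were fitted to the color-summed data of Ref. [16], so (4.22) then has no free parameter. Table 2 compares it with the block variances published in Ref. [7].

| | $m$ | Eq. (4.22) | $N=64$ | $N=128$ | $M$-independent |
|---|---|---|---|---|---|
| $\sigma^2_{\rm dec}$ | 1/4 | 0.2581 | 0.2581(2) | 0.2582(2) | 0.2546 |
| | 1/2 | 0.2568 | 0.2567(1) | 0.2566(1) | 0.2546 |
| | 3/4 | 0.2556 | 0.2555(1) | 0.2556(1) | 0.2546 |
| $\sigma^2_{\rm con}$ | 1/4 | 0.2444 | 0.2446(1) | 0.2445(1) | 0.2446 |
| | 1/2 | 0.2439 | 0.2441(1) | 0.2438(1) | 0.2446 |
| | 3/4 | 0.2433 | 0.2434(1) | 0.2433(1) | 0.2446 |
| $\sigma^2_{\rm off}$ | 1/4 | 0.2439 | 0.2439(3) | 0.2439(1) | 0.2446 |
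| | 1/2 | 0.2434 | 0.2434(2) | 0.2431(1) | 0.2446 |
| | 3/4 | 0.2430 | 0.2430(2) | 0.2428(1) | 0.2446 |

*Table 2. Variances at $d=9$. The lattice values are quoted from Table 3 of Ref. [7] ($T=0.885$, 24 sites).*

The largest difference is $3\times10^{-4}$. For the $M$-independent ansatz it is $3.6\times10^{-3}$.

Eq. (4.23) gives a second test. Fitting their ansatz to $K_i$, the authors of Ref. [7] found $r_0=2.197$ and $r_1-r_0=0.105$, which differ from (2.7). According to (4.23), such a fit should return $\frac65\times0.0895=0.107$ for the second number. For the first it should return $2.2017-0.0179\,m^2$, whose average over their three values of $m$ is $2.196$.

## 5 Conclusion and discussion

We have determined the color-resolved propagator of the massless Yang-Mills matrix model at large $d$, for an arbitrary Polyakov line and for temperatures up to and through the transition. The thermal quanta separate into blocks as they do in the free theory. The variances contain an additional frequency shift, which accounts for the $M$-dependence seen on the lattice.

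This suggests that $n_{ij}$ is a better probe of partial deconfinement than the variance. By (2.3) it can be measured on existing lattice configurations. Table 1 predicts that the momentum variance of the off-diagonal blocks rises by the same fraction by which their position variance falls.

Two questions remain open. The first is a proof at $d=9$. Our $d_0$ is large, and we have no explanation of why the ratios in Table 2 receive such small corrections. The second concerns the order of the transition and the sign of the specific heat. They are decided by terms smaller than the error in (4.20), so our results say nothing about them; see Refs. [9,10,16].

## Appendix A: Bounds on the matrices and on the frequency

Let $B=\max_I\sup_t\|X_I(t)\|_{\rm op}^2$, and let $\lambda$ be the infimum over $I$ and $t$ of the lowest eigenvalue of $W_I(t)$. We show that there are absolute constants $a_0,b_0>0$ such that

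$$
{\rm Prob}(B>b)\le b^{-N}\quad(b\ge b_0),\qquad{\rm Prob}(\lambda<a_0)\le2b_0^{-N}.
\tag{A.1}
$$

This holds for $d\ge864$, $\beta\ge2$, $N\ge N_0(d,\beta)$ and every $U$. The mechanism is the lifting of flat directions by quantum fluctuations [13,14]. In this appendix $\|A\|_{\rm HS}^2={\rm Tr}A^\dagger A$.

### A.1 Gaussian estimates

Condition on all matrices except $X_I$, and let $v$ be a unit vector. Since $W_I\ge0$, the variance of $v^\dagger(X_I(t)-X_I(s))v$ is at most $|t-s|/N$. If $W_I\ge a$ at all times, with $a\le1$, the variance of $v^\dagger X_I(t)v$ is at most

$$
\frac{\coth(\beta\sqrt a/2)}{2N\sqrt a}\le\frac1{Na}.
$$

The norm of a hermitian matrix $A$ is at most twice the maximum of $|v^\dagger Av|$ over a net of $9^{2N}$ unit vectors. So if all these variances are at most $s^2/N$, then $\|A\|_{\rm op}>ys$ has probability at most $e^{-cNy^2}$, for $y\ge C$.

Apply this to the increments over dyadic subintervals, with $y$ replaced by $(n+1)y$ at level $n$, and sum over the levels. For $\ell\le1$ and $y\ge C$ this gives

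$$
{\rm Prob}\Big(\max_I\sup_{|t-s|\le\ell}\|X_I(t)-X_I(s)\|_{\rm op}>y\sqrt\ell\Big)\le\frac{Cd\beta}\ell\,e^{-cNy^2},
\tag{A.2}
$$

$$
{\rm Prob}\big(\lambda\ge a,\ B>y^2/a\big)\le Cd\beta\,e^{-cNy^2}.
\tag{A.3}
$$

### A.2 A small frequency requires a small off-diagonal block

Call a pair of mutually orthogonal projectors $(\Pi,\Pi')$ *admissible* if $\Pi$ has rank $k\ge1$ and $1-\Pi'$ has rank $k'\le\min(8k,N/2)$. Suppose that at some time every admissible pair satisfies

$$
\frac1d\sum_{J\ne1}\|\Pi X_J\Pi'\|_{\rm HS}^2\ge hk,
\tag{A.4}
$$

where $h\le1$. We claim that $W_1\ge h/64$ at that time. The proof is a level-set argument of Cheeger type; compare Ref. [20].

It suffices to consider a traceless hermitian $A$. Let $\alpha_a$ be its eigenvalues and $\alpha_*$ a median. In its eigenbasis,

$$
{\rm Tr}(AW_1A)=\sum_{a,b}(\alpha_a-\alpha_b)^2w_{ab},\qquad w_{ab}=\frac1d\sum_{J\ne1}|X_{J,ab}|^2 .
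$$

Changing the sign of $A$ if necessary, we have $\sum_a(\alpha_a-\alpha_*)_+^2\ge\frac12{\rm Tr}A^2$. For $n\in\mathbb Z$ let $S_n=\{a:\alpha_a-\alpha_*>2^n\}$. Then $|S_n|\le N/2$ and $\sum_n4^n|S_n|\ge\frac16{\rm Tr}A^2$.

The levels with $|S_{n-1}|>8|S_n|$ contribute at most half of this sum. At every other level with $S_n\neq\emptyset$, the projectors onto $S_n$ and onto the complement of $S_{n-1}$ are admissible. If $a\in S_n$ and $b\notin S_{n-1}$, then $\alpha_a-\alpha_b>2^{n-1}$. Summing a geometric series for each pair $(a,b)$, we get

$$
{\rm Tr}(AW_1A)\ge\frac3{16}\sum_n4^n\sum_{a\in S_n,\ b\notin S_{n-1}}w_{ab}\ge\frac3{16}\cdot\frac h2\cdot\frac16\,{\rm Tr}A^2=\frac h{64}\,{\rm Tr}A^2 .
$$

### A.3 Small off-diagonal blocks are improbable

Let $b$ be large and $h=b^{-2/3}$. Fix a time $t_0$ and an admissible pair, and consider the event

$$
\mathcal E=\Big\{B\le b,\quad\sum_{J\ne1}\|\Pi X_J(t_0)\Pi'\|_{\rm HS}^2\le9hkd\Big\}.
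$$

We bound its probability by shifting the fields, in the spirit of Ref. [21]. Put $\nu=b^{-1/2}$. Let $\varphi(t)$ be the tent function of height 1 and half-width $\nu$ centered at $t_0$.

For $J\ne1$ let $\zeta_J=z_J+z_J^\dagger$, where $z_J=\Pi z_J\Pi'$ has independent complex Gaussian entries of variance $\nu/N$. The $z_J$ are independent, and $\zeta_1=0$. Their average $\mathbb E$ satisfies $\mathbb E\|\zeta_J\|_{\rm HS}^2\le2k\nu$ and $\mathbb E\zeta_J^2\le\nu$.

Terms linear in any one $\zeta_J$ average to zero. For $X\in\mathcal E$ we therefore have

$$
\mathbb E\,S(X+\varphi\zeta)-S(X)\le\frac N2\cdot\frac2\nu\cdot2dk\nu+\frac{Nd}4\cdot2\nu\,\big(16bk\nu+8k\nu^2\big)\le14Ndk .
$$

The first term is kinetic, and is interpreted through the Cameron–Martin formula. The second uses $\|[X_I,\zeta_J]\|_{\rm HS}^2\le4b\|\zeta_J\|_{\rm HS}^2$ and $\mathbb E\|[\zeta_I,\zeta_J]\|_{\rm HS}^2\le8k\nu^2$.

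By Jensen's inequality, $e^{-S(X)}\le e^{14Ndk}\,\mathbb E\,e^{-S(X+\varphi\zeta)}$ on $\mathcal E$. Integrating over $\mathcal E$ and changing variables gives

$$
{\rm Prob}(\mathcal E)\le e^{14Ndk}\sup_X{\rm Prob}_\zeta(X-\varphi\zeta\in\mathcal E).
$$

The last event confines the $z_J$ to a ball of squared radius $9hkd$, in $n=(d-1)k(N-k')\ge Ndk/4$ complex dimensions. Its probability is at most the volume of the ball times the maximal density, which is at most $(36e\,h/\nu)^n$. Since $h/\nu=b^{-1/6}$, for $b\ge b_0$ we obtain

$$
{\rm Prob}(\mathcal E)\le b^{-Ndk/48}.
\tag{A.5}
$$

### A.4 Proof of (A.1)

An admissible pair is specified by an $N\times k'$ isometry. These isometries have a $\delta$-net in operator norm with at most $(3/\delta)^{16Nk}$ points. Take $\delta=\frac14\sqrt{h/b}$, so that the net has at most $b^{16Nk}$ points when $b\ge b_0$. On $\{B\le b\}$, moving to the nearest net point changes $\|\Pi X_J\Pi'\|_{\rm HS}$ by at most $4\delta\sqrt{kb}=\sqrt{hk}$.

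Take also a time grid of spacing $h/b$. By (A.2) with $y=\sqrt b$, moving to the nearest grid time changes the same quantity by at most $\sqrt{hk}$. The exceptional event has probability at most $Cd\beta b^{5/3}e^{-cNb}$.

Outside that event, a violation of (A.4) on $\{B\le b\}$ implies $\mathcal E$ at some point of the net and the grid. For $d\ge864$, the bound (A.5) times the size of the net is at most $b^{-2Nk}$. Summing over $k$, $k'$, the grid and the index $I$ of $W_I$, we find for $N\ge N_0$

$$
{\rm Prob}\big(B\le b,\ \lambda<b^{-2/3}/64\big)\le b^{-N}\qquad(b\ge b_0).
\tag{A.6}
$$

Next use (A.3) with $a=b^{-2/3}/64$ and $y^2=b^{1/3}/128$. After enlarging $b_0$, it gives ${\rm Prob}(\lambda\ge a,\ B>b/2)\le b^{-N}$. Together with (A.6),

$$
{\rm Prob}(b/2<B\le b)\le2b^{-N}.
$$

Summing over dyadic values of $b$ proves the first bound in (A.1). The second follows from the first and from (A.6) at $b=b_0$, with $a_0=b_0^{-2/3}/64$.

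## Appendix B: Size of the fluctuations

We prove (4.9), assuming (4.7). Write $\eta=d^{-1/2}$.

**The operator $\Phi$.** We have

$$
\|\Phi\|_4^4=d^{-4}\sum_{J_1,\dots,J_4}\big\langle|{\rm tr}(X_{J_1}X_{J_2}X_{J_3}X_{J_4})|^2\big\rangle .
$$

If some index occurs only once, integrating out that matrix shows that the term is $O(N^{-2})$. There are at most $3d^2$ other terms, and each is bounded. Hence $\Phi=O_4(\eta)$.

**The gap equation.** We remove one matrix at a time, as in Chatterjee's treatment of mean-field equations [22]. Let $\tilde{\mathcal G}$ be defined as in (4.4), but with all $d$ matrices in the sum. Set

$$
V=Y+\tfrac12-\mathsf T\tilde{\mathcal G}(t,t),\qquad V'=Y'+\tfrac12-\mathsf T\mathcal G(t,t).
$$

By (4.8) and the resolvent identity, $\tilde{\mathcal G}-\mathcal G$ and $V-V'$ have operator norm at most $C/d$. By symmetry,

$$
\|V\|_4^4=\big\langle{\rm tr}\,\big(X_1^2-\mathsf T\tilde{\mathcal G}(t,t)\big)V^3\big\rangle .
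$$

If $\tilde{\mathcal G}$ and $V$ are replaced by $\mathcal G$ and $V'$, the right-hand side vanishes, because $V'$ does not involve $X_1$. The error of this replacement gives $\|V\|_4^4\le\frac Cd(\|V\|_4+\frac1d)^2$. Hence $V=O_4(\eta)$. Combining this with (4.5), we obtain

$$
Y=Q-\tfrac12+O_4(\eta),\qquad W_1=L_Q+R_Q+O_4(\eta),\qquad Q(t)\equiv\mathsf T\mathcal G(t,t).
\tag{B.1}
$$

**Stability.** Say that $W_1$ has type $(a,b)$ if $W_1=W'+O_4(\eta)$ for some $W'(t)$ that has the same twisted periodicity and satisfies $a\le W'\le b$. By (4.7) it has type $(a_0,4b_0+1)$.

Given such a $W'$, let $\mathcal G'$ be its Green function and $Q'(t)=\mathsf T\mathcal G'(t,t)$. By (4.8) and the resolvent identity, $Q=Q'+O_4(\eta)$. Taking the inverse reverses operator inequalities, and $\mathsf T$ preserves them. Comparison with the constant potentials $a$ and $b$ therefore gives

$$
\frac{\tanh(\beta\sqrt b/2)}{2\sqrt b}\le Q'\le\frac{\coth(\beta\sqrt a/2)}{2\sqrt a}.
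$$

By (B.1), $W_1$ then also has type

$$
\Big(\frac{\tanh(\beta\sqrt b/2)}{\sqrt b},\ \frac{\coth(\beta\sqrt a/2)}{\sqrt a}\Big).
$$

Now $\beta\ge\log(d/2)$ is large. At $\beta=\infty$ this map is $(a,b)\mapsto(b^{-1/2},a^{-1/2})$, whose iterates converge to $(1,1)$. So for $d\ge d_0$ we reach $a\ge\frac12$ after a number of steps that does not depend on $d$.

For this last $W'$ we use the identity

$$
\mathcal G'(t,t)-\mathcal G_0(0)=-\int ds\,g(t-s)\,(W'(s)-1)\,\mathcal G'(s,t).
$$

We have $\int g\,g_{1/2}=\sqrt2-1$, and the winding terms in (4.8) vanish as $\beta\to\infty$. For $d\ge d_0$ it follows that

$$
\|Q-\tfrac12\|_4\le0.45\,\|\xi\|_4+C\eta .
$$

By (B.1), $\|\xi\|_4\le0.9\,\|\xi\|_4+C\eta$. Hence $\xi=O_4(\eta)$, and then $Y=O_4(\eta)$. This proves (4.9).
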